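# Random-field-induced order in the hard-core bosonic t-J model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two species of hard-core bosons in dimension $d\ge2$, described by the bosonic t-J model. A weak random Raman coupling acts as a random field along one pseudo-spin axis. We prove that the pseudo-spin has long-range order perpendicular to this field, at zero and low temperatures, with an almost saturated order parameter. The theorem holds near the isotropic ferromagnetic couplings, with a suitable density interaction. It covers any filling when $J\approx2t$, and small hole doping for any ratio $J/t$. No phase-only, large-spin or mean-field approximation is made. Earlier proofs of this kind of order concern the classical XY model.

## 1. Introduction

A quenched random field usually works against order. In two dimensions it removes spontaneous magnetization along the axis on which it acts, in classical and quantum systems alike [1,2]. A field confined to one axis of a planar magnet, however, also reduces the rotation symmetry to a reflection. The spins can then order at right angles to the field. This random-field-induced order (RFIO) was analysed in [3] and proposed for Raman-coupled Bose gases in [4].

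Kuno, Mori and Ichinose [5] examined the effect in the bosonic t-J model. They replaced the Hamiltonian by an action for the phases of the bosons, and found RFIO by replica mean-field theory and Monte Carlo simulation. The other quantum results known to us are numerical or of mean-field type [6,7]. Proofs exist for the classical XY model in a weak field of strength $\sigma$. They are due to Crawford for Kac interactions and for $\mathbb Z^3$ [8,9], and to Crawford and Ruszel for $\mathbb Z^2$ [10]. The last of these reaches temperatures slightly below $\sigma^2\log(1/\sigma)$.

The usual proofs of quantum long-range order do not apply directly. Disorder destroys the reflection positivity used in [11], and the contour arguments of [12,13] start from an explicit Ising term. Here the easy axis is itself a second-order effect of the disorder, and the holes add a continuous degeneracy.

In this paper we prove RFIO for the quantum t-J Hamiltonian itself, with its hard-core constraint and mobile holes (Theorem 1). In two dimensions the order persists up to temperatures of order $\sigma/\sqrt{\log(1/\sigma)}$. The theorem requires weak exchange anisotropy. It does not cover the value $J_z=0$ simulated in [5].

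Several ingredients come from earlier work:

- Screening the field by a Green function follows [9,10].
- The twisted exchange and its path estimate have counterparts for frustration-free chains [14] and disordered exclusion processes [15].
- Extracting product states by measurement follows [16].
- Proposition 7 uses the iteration of [17], and Lemma 8 is a lattice Modica–Mortola estimate [18].
- Lemma 9 is a form of exponential localization [11,13].

The main new step is Lemma 5. It replaces the state inside a cube by the ordered state, at small cost and with no knowledge of the state outside.

Section 2 introduces the model and the tools. Section 3 derives the mean-field potential as a rigorous lower bound. Section 4 states the theorem and proves the local energy estimates. Section 5 treats domain walls and completes the proof, and Section 6 concludes.

## 2. Model and methods

### 2.1 Bosonic t-J model with random Raman coupling

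Each site of the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$ is empty or holds one atom of type $a$ or $b$. Let $n_i$ be the occupation and $\vec S_i$ the pseudo-spin. The Hamiltonian is

$$
\begin{aligned}
H=\sum_{\langle i,j\rangle}\Big[&-t(a_i^\dagger a_j+b_i^\dagger b_j+\text{h.c.})-J_{xy}(S^x_iS^x_j+S^y_iS^y_j)+J_zS^z_iS^z_j+Vn_in_j\Big]\\
&-\mu\sum_in_i-2\sigma\sum_ih_iS^x_i ,
\end{aligned}\tag{1}
$$

where the $h_i$ are independent standard Gaussians. We write $\langle\cdot\rangle$ for the Gibbs state at temperature $T$, with $T=0$ understood as a limit, and $[\cdot]$ for the disorder average.

Let $G$ be the lattice Green function, $-\Delta G=\delta_0$, with $G(0)=0$ when $d=2$. The disorder sets the energy scale

$$
w=\frac{\sigma^2}{4\pi}\log\frac1\sigma\quad(d=2),\qquad w=\frac{\sigma^2G(0)}d\quad(d\ge3).
$$

We fix the unit of energy by $J_{xy}=2$, and parametrize the other couplings as

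$$
J_z=-2+4\kappa w,\qquad V=\tfrac12-2t+uw,\qquad \mu=-2dt+d(2u\bar n-1)w .\tag{2}
$$

For a given $K\ge1$ we assume

$$
t,\kappa\in[1/K,K],\qquad \bar n\in[1/K,1],\qquad u\ge1/K .\tag{3}
$$

Put $(X,Y,Z)=2\vec S$. For an edge $e=\langle i,j\rangle$, let $P_e$ exchange the states of the two sites, and let $\Pi_e$ project on exactly one hole. Then

$$
H=\sum_e\big[(1-P_e)(1+(t-1)\Pi_e)+wQ_e\big]-\sigma\sum_ih_iX_i ,\tag{4}
$$

$$
Q_e=\kappa Z_iZ_j+un_in_j-(u\bar n-\tfrac12)(n_i+n_j).
$$

At $t=1$ the leading term is the SU(3) ferromagnet [19].

We use the eigenbasis $|+\rangle$, $|-\rangle=Y|+\rangle$, $|0\rangle$ of $X$. In this basis the off-diagonal entries of an edge term are $-t$, $-1+\kappa w$ and $-\kappa w$. They are all negative for small $\sigma$, whatever the signs of the $h_i$.

Three lengths will appear:

$$
\xi=w^{-1/2},\qquad \ell\asymp\xi/\log\xi,\qquad R=M\xi .
$$

Here $\ell$ and $R$ are powers of two, and $M\in[M_0,2M_0)$ for a large constant $M_0$. A *$p$-block* is a cube $p\nu+[0,p)^d$ with $\nu\in\mathbb Z^d$. The $R$-blocks are called *cells* and are labelled by $\nu$.

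The constants $C$, $c_0$, $c_1$, and those implicit in $\lesssim$, depend only on $d$ and $K$. A constant $C'$ may also depend on $u$ and $M_0$. The symbol $o(1)$ refers to $\sigma\to0$ with $d,K,u,M_0$ fixed. We abbreviate

$$
\tau=|t-1|,\qquad \vartheta=Tw^{-2/(d+2)}\log(1/w),\qquad \eta=\tau(1-\bar n+1/u)+\vartheta+o(1).
$$

### 2.2 Screening of the random field

Define $G_\xi$ by multiplying $G$, or $G+(2\pi)^{-1}\log\xi$ when $d=2$, by a smooth radial cutoff. The cutoff equals $1$ for $|x|\le\xi/2$ and $0$ for $|x|\ge\xi$. The standard asymptotics of $G$ [20] give

$$
|\nabla G_\xi(x)|\lesssim(1+|x|)^{1-d},\qquad -\Delta G_\xi=\delta_0-k_\xi,\qquad |k_\xi|\lesssim\xi^{-d}\,1_{|x|\le\xi+1}.
$$

Set

$$
g=\sigma G_\xi*h,\qquad f=\sigma k_\xi*h,\qquad s_{ij}=g_i-g_j,\qquad D_{ij}=X_i-X_j .
$$

Since $\sigma h=-\Delta g+f$, equation (4) becomes

$$
H=\sum_eH_e-\sum_if_iX_i,\qquad H_e=(1-P_e)(1+(t-1)\Pi_e)-s_eD_e+wQ_e .\tag{5}
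$$

For $0\le m\le R$ let $U_\nu(m)=R\nu+[-R-m,2R+m)^d$. Call the cell $\nu$ *clean* if the following hold in $U_\nu(R)$, with $B$ running over $\ell$-blocks:

$$
|g_i|\le\varepsilon,\qquad \ell|s_e|\le\varepsilon,\qquad \sum_es_e^4\le4d(5R)^dw^2,\tag{6}
$$

$$
\sum_i|f_i|+\sum_B\Big|\sum_{e\subset B}(s_e^2-w)\Big|\le\varepsilon wR^d .\tag{7}
$$

These events are independent for cells at mutual sup-distance at least $8$.

**Lemma 1.** *One can choose $\varepsilon=o(1)$ so that a cell is clean with probability $1-o(1)$.*

*Proof.* Summation by parts and lattice symmetry give

$$
[s_e^2]=\frac{\sigma^2}d\big(G_\xi(0)+O(\xi^{2-d})\big)=w(1+o(1)).
$$

Also $[f_i^2]\lesssim\sigma^2\xi^{-d}=o(w^2)$ and $[g_i^2]\lesssim1/\log\xi$.

For edges at distance $y$, the covariance of $s_e$ and $s_{e'}$ is $O\big(\sigma^2\log(2+\xi/(1+y))\big)$ when $d=2$, and $O(\sigma^2(1+y)^{2-d})$ when $d\ge3$. Its square, averaged over pairs in a cube of side at least $\ell$, is $o(w^2)$. By Wick's formula, the averages of $s_e^2/w$ and $s_e^4/w^2$ over such a cube converge in $L^2$ to $1$ and $3$. This proves (7) and the last part of (6).

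A Gaussian union bound gives $\max|s_e|\lesssim\sqrt{w\log\xi}$ with probability $1-o(1)$, so $\ell\max|s_e|=o(1)$. A union bound over the $O((M\log\xi)^d)$ corners of $\ell$-blocks gives $g=o(1)$ there. The bound on $s_e$ extends this to all sites. ∎

For any two sites define the twisted exchange operators

$$
\tilde P_{ij}=e^{s_{ij}D_{ij}}P_{ij},\qquad A_{ij}=e^{-s_{ij}D_{ij}}-P_{ij}.
$$

The operator $\tilde P_{ij}$ is the conjugate of $P_{ij}$ by $\exp\sum_kg_kX_k$. Because $D$ anticommutes with $P$, we have $A^2=2\cosh(sD)A$ and $1-\tilde P=e^{sD}A$. Hence $A\ge0$, and for $|s|\le1$,

$$
A\asymp(1-\tilde P)^*(1-\tilde P).\tag{8}
$$

Diagonalizing $2\times2$ blocks gives $1-P-sD\ge-2s^2$ for every real $s$. Apply this to $s/\alpha$ and to $-s$. For $0<\alpha<1$ and $|s|\le1$ we obtain

$$
(1-\alpha)(1-P)\le A+2s^2/\alpha,\qquad A\lesssim1-P+s^2 .\tag{9}
$$

From now on $\rho$ is an arbitrary density matrix on $\Lambda$. Put $q_{ij}=\langle A_{ij}\rangle_\rho$ and $q_{ii}=0$. Let $\bar q(B,B')$ be the average of $q_{ij}$ over $B\times B'$.

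**Lemma 2.** *Work in $U_\nu(R)$ for a clean cell $\nu$.*

*(a) If all sides of a box $B$ are comparable to $p\lesssim\ell$, then $\bar q(B,B)\lesssim p^{2-d}\sum_{e\subset B}q_e$. The same holds with $1-P$ in place of $A$.*

*(b) If $B$ is a cube of side $r\le\ell$ and $k$ runs over its exterior neighbours, then $\sum_k\bar q(\{k\},B)\lesssim r\sum_{e\cap B\ne\emptyset}q_e$.*

*Proof.* Join $i$ to $j$ by a path $\pi$ of length $O(\ell)$. Then $\tilde P_{ij}$ is a product of operators $\tilde P_e$ with $e\in\pi$, each used at most twice. By (6), every partial product has norm at most $\exp(4|\pi|\varepsilon/\ell)\lesssim1$. Telescoping, (8) and the Cauchy–Schwarz inequality give

$$
q_{ij}\lesssim|\pi|\sum_{e\in\pi}q_e .
$$

For (a), adjust the coordinates one at a time. Each edge is then used by a fraction $O(p^{1-d})$ of the pairs. The statement for $1-P$ is the case $g=0$.

For (b), adjust the coordinate normal to the face first. After summing over $k$ and averaging over $j\in B$, each edge has weight $O(1)$. ∎

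### 2.3 Classical fields from a measurement

The twelve vectors $v$ of four mutually unbiased bases of $\mathbb C^3$ satisfy $\sum_v|v\rangle\langle v|^{\otimes2}=1+P$ [21]. Measure every site $j$ with the positive operators $\frac14|v\rangle\langle v|$, and record the matrix $\hat\varrho_j=4|v\rangle\langle v|-1$. We write $\mathbb E$ for the average over outcomes. The identity

$$
\sum_v\tfrac14|v\rangle\langle v|\otimes(4|v\rangle\langle v|-1)=P\tag{10}
$$

shows that $\mathbb E\operatorname{Tr}(O\,\hat\varrho_{j_1}\otimes\dots\otimes\hat\varrho_{j_k})=\langle O\rangle_\rho$ for any operator $O$ on distinct sites $j_1,\dots,j_k$.

Let $\hat\chi_j=e^{-g_jX}\hat\varrho_je^{g_jX}$. Denote averages over a box $B$ by $\hat\varrho_B$ and $\hat\chi_B$, and put

$$
\omega_B=\|\hat\chi_B^2-\hat\chi_B\|,\qquad \Theta(B,B')=\bar q(B,B')+|B|^{-1}+|B'|^{-1},\qquad\Theta(B)=\Theta(B,B).
$$

For unit vectors let $\operatorname{dist}(z,z')^2=1-|\langle z,z'\rangle|^2$. We write $|z|$ for the vector of moduli of the components of $z$, so that $\big\||z|-|z'|\big\|\le\sqrt2\operatorname{dist}(z,z')$.

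**Lemma 3.** *To each box $B$ in $U_\nu(R)$, with $\nu$ clean, one can assign a unit vector $z_B$ that depends only on the outcomes in $B$ and satisfies the following.*

*(a) $\mathbb E\,\omega_B^2\lesssim\Theta(B)$ and $\big\|\hat\varrho_B-|z_B\rangle\langle z_B|\big\|\lesssim\omega_B+\varepsilon$.*

*(b) $\mathbb E\operatorname{dist}(z_B,z_{B'})^2\lesssim\Theta(B,B')+\Theta(B)+\Theta(B')$.*

*(c) Suppose that only a set $U\supset B$ is measured, and let $\rho'$ be the conditional state outside $U$. For $k\in U_\nu(R)\setminus U$ and the unit vector $z\propto e^{g_kX}z_B$,*

$$
\mathbb E\big\langle(1-|z\rangle\langle z|)_k\big\rangle_{\rho'}\lesssim\bar q(\{k\},B)+\Theta(B).
$$

*Proof.* We first show that

$$
\mathbb E\|(1-\hat\chi_B)\hat\chi_{B'}\|_{\rm HS}^2\lesssim\Theta(B,B').\tag{11}
$$

Expand the left side into quadruples of sites $j,j'\in B$ and $k,k'\in B'$. Quadruples with a coincidence contribute $O(|B|^{-1}+|B'|^{-1})$.

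For distinct sites, (10) replaces $\hat\chi_j$ by $\tilde P_{0j}$, where $0$ is an auxiliary site with $g_0=0$. Since $(1-\tilde P_{0j})\tilde P_{0k}=\tilde P_{0k}(1-\tilde P_{kj})$, the term equals

$$
\operatorname{Tr}\big[(1_0\otimes\rho)(1-\tilde P_{k'j'})^*\tilde P_{0k'}^*\tilde P_{0k}(1-\tilde P_{kj})\big].
$$

By (8) this is $O(\sqrt{q_{kj}q_{k'j'}})$, which proves (11). The case $B'=B$ is the first part of (a).

Next we find a rank-one idempotent $I_B$ with $\|\hat\chi_B-I_B\|\lesssim\omega_B$. The matrix $\hat\chi_B$ is bounded and has trace one. If $\omega_B$ is small, one eigenvalue is therefore near $1$ and two are near $0$. Take $I_B$ to be the Riesz projection of the first. Then $\hat\chi_B-I_B=F(\hat\chi_B)(\hat\chi_B^2-\hat\chi_B)$, where $F(\lambda)=1/\lambda$ near $1$ and $F(\lambda)=1/(\lambda-1)$ near $0$. Cauchy's formula bounds $F(\hat\chi_B)$. If $\omega_B$ is not small, any rank-one orthogonal projection will do.

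Let $z_B$ span the range of $I_B$. We have $\|I_B-|z_B\rangle\langle z_B|\|=\|I_B-I_B^*\|$, and $\hat\chi_B$ is within $O(\varepsilon)$ of the Hermitian matrix $\hat\varrho_B$. This completes (a). Part (b) follows from (11) and $\operatorname{dist}(z_B,z_{B'})\le\|(1-I_B)I_{B'}\|$.

For (c), the matrix $I=e^{g_kX}I_Be^{-g_kX}$ has its range spanned by $z$. Hence $1-|z\rangle\langle z|\le(1-I)^*(1-I)$. Replace $I_B$ by $\hat\chi_B$, at the cost of a factor $2$ and an error $O(\omega_B^2)$. By (10), the matrix $e^{g_kX}\hat\chi_je^{-g_kX}$ acting on site $k$ averages to $\tilde P_{kj}$. Expanding into pairs $j,j'\in B$ and using (8) gives the claim. ∎

## 3. Mean-field potential

For a unit vector $z\in\mathbb C^3$, let $x,y,\zeta,n$ be the expectations of $X,Y,Z$ and of the occupation. They satisfy $x^2+y^2+\zeta^2=n^2$. For a two-site operator $O$, write $O(z)$ for its expectation in $z\otimes z$. Then $\frac12D^2(z)=n-x^2$, and

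$$
Q(z)-\tfrac12D^2(z)=W(z)-u\bar n^2,\qquad W(z)=x^2+\kappa\zeta^2+u(n-\bar n)^2 .
$$

The term $x^2$ is the anisotropy generated by the disorder. The potential $W$ vanishes exactly when $y=\pm\bar n$ and $n=\bar n$. For $\bar n<1$ this set consists of two circles, parametrized by the superfluid phase. With $v_*=(\sqrt{\bar n/2},\sqrt{\bar n/2},\sqrt{1-\bar n})$,

$$
(|y|-\bar n)^2\lesssim W(z),\qquad\big\||z|-v_*\big\|^4\lesssim W(z).\tag{12}
$$

The second bound follows from $|\sqrt\alpha-\sqrt\beta|^2\le|\alpha-\beta|$.

Subtract from $H_e$ the constant $wQ(v_*)-s_e^2\bar n$. We use the identity

$$
1-P-sD=A-\tfrac12s^2D^2+O(|s|^3).
$$

We bound $(t-1)(1-P)\Pi$ by (9), taking $\alpha=\min(t,1)/2$ and noting that $\Pi$ commutes with $A$ and $P$. On edges satisfying (6) this gives

$$
c_0A_e+V_e^-\le H_e\le CA_e+V_e^+,\qquad\|V_e^\pm\|\le C'(w+s_e^2).\tag{13}
$$

Here $V_e^\pm$ are two-site operators with

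$$
V_e^\pm(z)=wW(z)+(w-s_e^2)(n-\bar n-x^2)\pm C\big(\tau s_e^2\,n(1-n)+|s_e|^3\big).\tag{14}
$$

Fix a set $\mathcal A$ of clean cells at mutual sup-distance at least $8$. Put $U(m)=\bigcup_{\nu\in\mathcal A}U_\nu(m)$ and $\Omega=|\mathcal A|R^d$. By (6) and the Cauchy–Schwarz inequality,

$$
\sum_{e\in\mathcal S}(w+s_e^2)\lesssim w\sqrt{|\mathcal S|\,\Omega}\tag{15}
$$

for every set $\mathcal S$ of edges in $U(R)$. In particular, a set of $o(\Omega)$ edges contributes $o(w)\Omega$.

The *excess energy* of $\rho$ is

$$
\mathcal E(m)=\sum_{e\subset U(m)}q_e+w\ell^d\sum_{B\subset U(m)}\mathbb E\,W(z_B),
$$

where $B$ runs over $\ell$-blocks. For $U=U(m)$ with $m<R$, let $H_U$ collect the terms of (5) inside $U$. Let $H_\partial$ collect the edges leaving $U$.

**Lemma 4.** $\ \langle H_U+H_\partial\rangle_\rho\ge c_1\mathcal E(m)-C\eta w\Omega$.

*Proof.* Use the lower bound in (13). The terms $f_iX_i$ and $|s_e|^3$ contribute $o(w)\Omega$. By (15), so do the $V_e^-$ of edges not contained in an $\ell$-block of $U$.

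Let $e=\langle i,i'\rangle$ lie in such a block $B$. Conjugation by $P_{ij}P_{i'j'}$ moves $V_e^-$ to two other sites $j,j'\in B$. This changes its expectation by at most

$$
C\|V_e^-\|\big(\langle1-P_{ij}\rangle_\rho^{1/2}+\langle1-P_{i'j'}\rangle_\rho^{1/2}\big),
$$

and $\langle1-P_{ij}\rangle_\rho\lesssim q_{ij}+\varepsilon^2$ by (9). Average over $j,j'$ and use Lemma 3(a):

$$
\big|\langle V_e^-\rangle_\rho-\mathbb E V_e^-(z_B)\big|\le C'(w+s_e^2)\Big(\varepsilon+\big(\Theta(B)+\bar q(\{i,i'\},B)\big)^{1/2}\Big).
$$

By Cauchy–Schwarz, (6) and Lemma 2(a), these errors sum to at most

$$
C'w\ell\Big(\Omega\sum_{e\subset U}q_e\Big)^{1/2}+o(w)\Omega\le\frac{c_0}2\sum_{e\subset U}q_e+o(w)\Omega ,
$$

since $w\ell^2=o(1)$.

Finally, sum (14) over the edges of each block. By (7), $s_e^2$ may be replaced by $w$. The term containing $\tau$ is controlled by

$$
C\tau(1-n)\le\tfrac12u(n-\bar n)^2+C\tau(1-\bar n)+C^2\tau^2/u .
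$$

At least half of $W$ survives, and $\tau\lesssim1$. ∎

## 4. Results

### 4.1 Ordered phase at low temperature

A subscript $\Lambda$ on an observable denotes its average over the torus.

**Theorem 1.** *Let $d\ge2$, $K\ge1$ and $\delta>0$. There is $c=c(d,K,\delta)>0$ with the following property. Assume (2), (3) and*

$$
|t-1|\,(1-\bar n+1/u)\le c .\tag{16}
$$

*Let $\sigma\le\sigma_0(d,K,\delta,u)$ and $0\le T\le c\,w^{2/(d+2)}/\log(1/w)$. Then, for all sufficiently large powers of two $L$,*

$$
\big[\langle Y_\Lambda^2\rangle\big]\ge\bar n^2-\delta,\qquad
\big[\langle X_\Lambda^2+\kappa Z_\Lambda^2+u(n_\Lambda-\bar n)^2\rangle\big]\le\delta .
$$

Thus the filling is close to $\bar n$, and the pseudo-spin is almost fully polarized along $\pm y$. The relative phase of the two species is locked near $\pm\pi/2$. If $h$ is set to zero with the other couplings unchanged, rotation symmetry gives $\langle X_\Lambda^2\rangle=\langle Y_\Lambda^2\rangle$. In $d=2$ and at $T>0$, both then vanish as $L\to\infty$ by the Mermin–Wagner theorem. The order is therefore caused by the disorder.

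Condition (16) covers two regimes.

1. For $t$ near $1$, that is $J_{xy}\approx2t$, every filling is allowed.
2. Every ratio $J_{xy}/t$ is allowed if $\bar n$ is near $1$ and $u$ is large. Taking $u$ large at fixed $\bar n<1$ guarantees a positive density of holes.

In the second regime, the choice $t=\frac14+\frac12uw$ gives $V=0$. Then (1) is exactly the Hamiltonian of [5] with equal hoppings, equal mean densities and a uniaxial field. The on-site term $H_V$ of that paper only shifts $\mu$ in this case.

### 4.2 Robustness against boundary conditions

Let $F$ be the equilibrium free energy and $S$ the von Neumann entropy. We may assume $T>0$, since all estimates are uniform as $T\to0$. Put

$$
\mathcal D(\rho)=\langle H\rangle_\rho-TS(\rho)-F\ge0 .
$$

Take a power of two $r\le\ell$, a length $\lambda$ with $r\le\lambda\le\xi$, and $U=U(m)$ with $m<R$ a multiple of $r$. Let $\mathcal L(a)$ be the set of sites and edges that meet $U$ and lie within distance $a$ of its boundary. Call an $r$-block of $U$ *near* $i$ if it is within distance $2r$ of $i$. Define

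$$
W_i=\sum_{B\text{ near }i}W(z_B),\qquad p_i=\lambda^{-2}+\sum_{e\ni i}s_e^2 .
$$

**Lemma 5.** *With $\rho_U$ the reduced state on $U$,*

$$
\begin{aligned}
\langle H_U+H_\partial\rangle_\rho-\mathcal D(\rho)-TS(\rho_U)\lesssim{}&r\sum_{e\in\mathcal L(Cr)}q_e+\sum_{e\in\mathcal L(C\lambda)}q_e+\sum_{i\in\mathcal L(C\lambda)}\mathbb E\big(wW_i+p_iW_i^{1/4}\big)\\
&+\frac\Omega R\big(r^{-2}+\lambda r^{-4}\big)+\eta w\Omega .
\end{aligned}
$$

*Proof.* **Step 1: a trial state.** Measure the sites of $U$. Choose functions $\psi_B\ge0$, indexed by the $r$-blocks of $U$, with $\sum_B\psi_B^2=1$ on $U$ and $|\nabla\psi_B|\lesssim1/r$. Let $\psi_B$ vanish at distance $r$ or more from $B$. Let the angle $\beta$ increase linearly from $0$ on the inner boundary sites of $U$ to $\pi/2$ at depth $\lambda$, and stay constant beyond. Define, componentwise,

$$
\tilde v=\Big(\sum_B\psi_B^2|z_B|^2\Big)^{1/2},\qquad v=\big(\tilde v^2\cos^2\beta+v_*^2\sin^2\beta\big)^{1/2}.
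$$

These are unit vectors with nonnegative entries. The trial state on $U$ is the product of the unit vectors $\varphi_i\propto e^{g_iX}v_i$.

We need an elementary fact. If $\sum_a\psi_a^2=1$ and $b_a\ge0$ are constants, then $b=(\sum_a\psi_a^2b_a^2)^{1/2}$ satisfies $|\nabla b|\le2\sum_a|\nabla\psi_a|\,|b_a-b|$. This follows from $b\nabla b=\sum_a\psi_a\nabla\psi_a(b_a^2-b^2)$ and $|\psi_a|b_a\le b$.

Let $o_i$ be the largest value of $\operatorname{dist}(z_B,z_{B'})$ over blocks near $i$. Apply the fact to $\tilde v$ and then to $v$, and use (12). For neighbours $i,j$,

$$
\|v_i-v_*\|\lesssim W_i^{1/4},\qquad\|v_i-v_j\|^2\lesssim r^{-2}o_i^2+\lambda^{-2}W_i^{1/4}.\tag{17}
$$

Moreover $W(v_i)\le W_i$. Indeed $\zeta(v_i)=0$, and $x^2+u(n-\bar n)^2$ is convex in the squared moduli. Lemmas 2(a) and 3(b) give

$$
\mathbb E\,o_i^2\lesssim r^{2-d}\sum_{e\subset U,\ |e-i|\le Cr}q_e+r^{-d}.\tag{18}
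$$

For an inner boundary site $j$ in the $r$-block $B$, let $z'_j$ have the moduli of $\varphi_j$ and the phases of $z_B$.

**Step 2: comparison of free energies.** Freeze the inner boundary sites in product states $z=(z_j)$. This turns $H_\partial$ into an operator $H_\partial[z]$ on $\Lambda\setminus U$. Let $F_{\rm out}[z]$ be the free energy of

$$
H_{\rm out}[z]=H-H_U-H_\partial+H_\partial[z].
$$

All off-diagonal entries of the $H_e$ are nonpositive, and $|z'_j|=\varphi_j$. Hence, for large $E$, each entry of $E-H_{\rm out}[z']$ is bounded in modulus by the corresponding entry of $E-H_{\rm out}[\varphi]$. Expanding the exponential gives the diamagnetic inequality

$$
F_{\rm out}[z']\ge F_{\rm out}[\varphi].
$$

The variational principle, applied to $\varphi$ times the outside Gibbs state, gives

$$
F\le\langle H_U\rangle_\varphi+F_{\rm out}[\varphi].
$$

A measurement on $U$ cannot increase the mutual information between $U$ and its complement. Therefore

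$$
S(\rho)\le S(\rho_U)+\mathbb E\,S(\rho').
$$

For every outcome, $\langle H_{\rm out}[z']\rangle_{\rho'}-TS(\rho')\ge F_{\rm out}[z']$. Combining these four inequalities,

$$
\langle H_U+H_\partial\rangle_\rho\le\mathcal D(\rho)+TS(\rho_U)+\mathbb E\langle H_U\rangle_\varphi+\mathbb E\langle H_\partial[z']\rangle_{\rho'} .\tag{19}
$$

**Step 3: the two energies.** By (8), $\langle A_{ij}\rangle_\varphi\lesssim\|v_i\otimes v_j-v_j\otimes v_i\|^2\lesssim\|v_i-v_j\|^2$. Replacing $\varphi_i\otimes\varphi_j$ by $v_i\otimes v_i$ in $V_e^+$ costs at most

$$
C'(w+s_e^2)(\varepsilon+\|v_i-v_j\|)\le\|v_i-v_j\|^2+C'\big(\varepsilon(w+s_e^2)+(w+s_e^2)^2\big).
$$

The last term sums to $o(w)\Omega$. By (14),

$$
V_e^+(v_i)\le wW(v_i)+C(w+s_e^2)\|v_i-v_*\|+C\tau(1-\bar n)s_e^2+C|s_e|^3 .
$$

Beyond depth $\lambda$ we have $v=v_*$. Since $w\le\lambda^{-2}$, the estimates (17) and (18) bound $\mathbb E\langle H_U\rangle_\varphi$ by the right side of the lemma.

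Now take a boundary edge $e=\langle j,k\rangle$ with $j\in B\subset U$. By (9) and (13),

$$
H_e\le C(1-P_e)+C'(w+s_e^2).
$$

Freezing $j$ turns $1-P_e$ into $1-|z'_j\rangle\langle z'_j|$ acting on $k$. The vector $z'_j$ is within distance $C(o_j+|s_e|)$ of the normalized vector $e^{g_kX}z_B$. By Lemma 3(c), the edge contributes at most

$$
C\big(\bar q(\{k\},B)+\Theta(B)+\mathbb E\,o_j^2\big)+C'(w+s_e^2).
$$

Summing with Lemma 2, (18) and (15) gives

$$
\mathbb E\langle H_\partial[z']\rangle_{\rho'}\lesssim r\sum_{e\in\mathcal L(Cr)}q_e+\frac\Omega Rr^{-d}+o(w)\Omega .
$$

Inserting both bounds in (19) proves the lemma. ∎

### 4.3 Finite temperature and the local energy bound

The next estimate is in the spirit of the preliminary free-energy bounds of [22].

**Lemma 6.** *For $U=U(m)$, $\ TS(\rho_U)\lesssim\vartheta\,(\mathcal E(m)+w\Omega)$.*

*Proof.* Decompose the Hilbert space of a box $B$ with $N$ sites by Schur–Weyl duality. Let $\hat k=N-\lambda_1$, where $\lambda_1$ is the length of the first row of the Young diagram.

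There are at most $(N+1)^2$ diagrams, and each sector has dimension at most $(N+1)^3N^{\hat k}$. So $\operatorname{Tr}N^{-\hat k}\le(N+1)^5$, and the Gibbs variational principle gives

$$
S(\rho_B)\le\langle\hat k\rangle_\rho\log N+5\log(N+1).
$$

On each sector, $\sum_{i<j}P_{ij}$ equals the sum of the contents of the diagram, which is at most $N(\lambda_1-1)/2$. Thus $\hat k$ is at most $N$ times the average of $1-P_{ij}$ over pairs of distinct sites.

Partition $U$ into boxes with sides comparable to $p=w^{-1/(d+2)}$. Subadditivity of the entropy, Lemma 2(a) and (9) give

$$
S(\rho_U)\lesssim\log p\,\Big(p^{-d}\Omega+p^2\sum_{e\subset U}(q_e+s_e^2)\Big).
$$

The claim follows from $p^{-d}=wp^2$ and (15). ∎

**Proposition 7.** *If $M_0$ is large and $\vartheta$ is small, both depending only on $d$ and $K$, then every state $\rho$ satisfies*

$$
\mathcal E(0)\lesssim\mathcal D(\rho)+(M^{-4/3}+\eta)\,w\Omega .
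$$

*Proof.* Let $\theta>0$ be a small constant. For $k\ge1$ with $2^k\le\xi^{3/4}$, put

$$
\Delta_k=2^{-k}R,\qquad m_k=R(1-2^{1-k}),\qquad\lambda=2^{-k}\xi .
$$

Choose a power of two $r$ with $\theta\Delta_k/4<r^2\le\theta\Delta_k$. For small $\sigma$ we have $r\le\min(\lambda,\ell)$, and $r\to\infty$ uniformly in $k$.

Combine Lemmas 4, 5 and 6, and average over the multiples $m$ of $r$ in $[m_k,m_k+\Delta_k/2]$. A given site or edge belongs to $\mathcal L(Cr)$ for a fraction $O(r/\Delta_k)$ of these values. It belongs to $\mathcal L(C\lambda)$ for a fraction $O(\lambda/\Delta_k)=O(1/M)$. The two sums of $q_e$ in Lemma 5 therefore average to at most $C(\theta+1/M)\mathcal E(m_{k+1})$.

Enlarge $W_i$ to include all nearby $r$-blocks of $U(m_{k+1})$, so that it no longer depends on $m$. We claim that

$$
w\sum_i\mathbb E\,W_i\lesssim\mathcal E(m_{k+1})+o(w)\Omega .\tag{20}
$$

For an $r$-block $B$ inside an $\ell$-block $B'\subset U(m_{k+1})$,

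$$
W(z_B)\le2W(z_{B'})+C'\operatorname{dist}(z_B,z_{B'})^2 .
$$

Lemmas 2(a) and 3(b) give

$$
r^d\sum_{B\subset B'}\mathbb E\operatorname{dist}(z_B,z_{B'})^2\lesssim\ell^2\sum_{e\subset B'}q_e+\ell^dr^{-d}.
$$

The $r$-blocks lying in no such $B'$ have total volume $o(\Omega)$. Since $w\ell^2=o(1)$, this proves (20).

By Young's inequality,

$$
\frac\lambda{\Delta_k}p_iW_i^{1/4}\le\theta wW_i+(\theta w)^{-1/3}\Big(\frac{\lambda p_i}{\Delta_k}\Big)^{4/3}.
$$

By (6), $\sum_ip_i^{4/3}\lesssim\lambda^{-8/3}\Omega$. The last term therefore sums to at most $C\theta^{-1/3}8^kM^{-4/3}w\Omega$. Finally,

$$
\frac\Omega R(r^{-2}+\lambda r^{-4})\lesssim\theta^{-2}2^kM^{-2}w\Omega .
$$

Altogether,

$$
\mathcal E(m_k)\le C(\theta+M^{-1}+\vartheta)\,\mathcal E(m_{k+1})+C\mathcal D(\rho)+C\big(\theta^{-2}8^kM^{-4/3}+\eta\big)w\Omega .
$$

Fix $\theta$, and take $M_0$ large and $\vartheta$ small, so that the first coefficient is at most $1/16$. Iterate from $m_1=0$. The series $\sum_k16^{-k}8^k$ converges, and the remainder after the last step is at most $C\xi^{-3}\mathcal E(R)\le C'\xi^{-3}\Omega=o(w)\Omega$. ∎

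## 5. Domain walls and long-range order

Let $Y_\nu$ be the average of $Y_i$ over the cell $\nu$, and define $X_\nu$, $Z_\nu$, $n_\nu$ in the same way. Domain walls are detected by the commuting operators

$$
\mathcal N_\nu=\sum_{|\nu'-\nu|_\infty\le1}(Y_\nu Y_{\nu'}-\bar n^2)^2,\qquad\mathcal N=\sum_{\nu\in\mathcal A}\mathcal N_\nu .
$$

A wall crossing a cell costs an energy of order $\sqrt w\,R^{d-1}=wR^d/M$. Proposition 7 leaves room for only a small fraction of this. We assume its hypotheses from now on.

**Lemma 8.** *Every state $\rho$ satisfies*

$$
\langle\mathcal N\rangle_\rho\le C\mathcal D(\rho)+\eta_*|\mathcal A|,\qquad\eta_*=C(M^{-1/3}+M\eta).
$$

*In the Gibbs state, every clean cell also satisfies $\langle X_\nu^2+\kappa Z_\nu^2+u(n_\nu-\bar n)^2\rangle\le\eta_*$.*

*Proof.* The operator $\mathcal N_\nu$ is a polynomial in cell averages. By (10), these may be replaced by their measured values with an error $O(R^{-d})$ in expectation.

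Let $B$ run over the $\ell$-blocks of $U_\nu(0)$, and write $y_B=y(z_B)$ and $W_B=W(z_B)$. By Lemma 3(a), the measured value of $\mathcal N_\nu$ is at most

$$
C\operatorname{avg}_B\big((y_B\mp\bar n)^2+\omega_B^2+\varepsilon^2\big)
$$

for either choice of sign.

Let $\Phi_B$ be $y_B$ truncated to $[-\bar n/2,\bar n/2]$, and let $\bar\Phi$ be its average. Choose the sign to be that of $\bar\Phi$. By (12),

$$
(y_B\mp\bar n)^2\lesssim W_B+|\Phi_B-\bar\Phi| .
$$

For adjacent blocks put $d_{BB'}=\operatorname{dist}(z_B,z_{B'})$. If $\Phi_B\ne\Phi_{B'}$, then either $|y_B|\le3\bar n/4$, so that $W_B\gtrsim1$, or $|y_B-y_{B'}|\ge\bar n/4$. Since $\ell\sqrt w\le1$, it follows that

$$
|\Phi_B-\Phi_{B'}|\lesssim d_{BB'}\big(\sqrt{W_B}+d_{BB'}\big)\lesssim\frac{d_{BB'}^2}{\ell\sqrt w}+\ell\sqrt w\,W_B .
$$

The $L^1$ Poincaré inequality on the grid of blocks then gives

$$
\operatorname{avg}_B|\Phi_B-\bar\Phi|\lesssim\frac M{wR^d}\sum_{B\sim B'}\big(\ell^{d-2}d_{BB'}^2+w\ell^dW_B\big).
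$$

Take expectations using Lemmas 2 and 3. The terms $|B|^{-1}$ are negligible, because $\ell^{-d-2}=o(w)$. We obtain

$$
\langle\mathcal N\rangle_\rho\lesssim\frac M{wR^d}\,\mathcal E(0)+o(1)|\mathcal A| .
$$

Now apply Proposition 7, noting that $wR^d\ge M$.

For the second statement take $\mathcal A=\{\nu\}$. Since $W$ is convex in $(x,\zeta,n)$, the same replacement by measured values bounds the expectation by $C\mathcal E(0)/(wR^d)+o(1)$. Proposition 7 applies with $\mathcal D=0$. ∎

**Lemma 9.** *For fixed $\gamma>0$, the Gibbs state satisfies $\langle e^{2\gamma\mathcal N}\rangle\le\exp\{2\gamma(\eta_*+o(1))|\mathcal A|\}$.*

*Proof.* Let $\rho_0$ be the Gibbs state, and put $E=e^{\gamma\mathcal N}$. The two states

$$
\rho_\gamma=\frac{E\rho_0E}{\langle E^2\rangle},\qquad\bar\rho_\gamma=\frac{\rho_0^{1/2}E^2\rho_0^{1/2}}{\langle E^2\rangle}
$$

have the same spectrum, and hence the same entropy.

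Since $\mathcal N\ge0$, we have $\bar\rho_\gamma\le\|E\|^2\rho_0$. The quantity $\mathcal D/T$ is the relative entropy with respect to $\rho_0$. Operator monotonicity of the logarithm therefore gives

$$
\mathcal D(\bar\rho_\gamma)\le2\gamma T\|\mathcal N\|\lesssim\gamma T|\mathcal A| .
$$

The energies of the two states differ by

$$
\frac{\langle EHE-\frac12(E^2H+HE^2)\rangle}{\langle E^2\rangle}=\langle H'\rangle_{\rho_\gamma}.
$$

In the eigenbasis of the $Y_i$, the operator $H'$ has entries $H_{\alpha\beta}\big(1-\cosh\gamma(\mathcal N_\alpha-\mathcal N_\beta)\big)$. Only the terms of (5) that meet $U(0)$ contribute. Their norms sum to $O(\Omega)$, and each changes $\mathcal N$ by $O(R^{-d})$. Hence $\|H'\|\lesssim\gamma^2R^{-d}|\mathcal A|$.

Since $T=o(1)$, we conclude that $\mathcal D(\rho_\gamma)=o(1)|\mathcal A|$, uniformly for bounded $\gamma$. By Lemma 8,

$$
\frac{d}{d\gamma}\log\langle e^{2\gamma\mathcal N}\rangle=2\langle\mathcal N\rangle_{\rho_\gamma}\le2(\eta_*+o(1))|\mathcal A| .
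$$

Integration in $\gamma$ completes the proof. ∎

*Proof of Theorem 1.* Let $\delta_1=\min\{\delta/2,1/(2K^2)\}$. Choose $M_0$ large, then $c$ small, then $\sigma_0$ small, so that $\eta_*\le\delta_1^2/4$.

The $Y_\nu$ commute, so they have a joint probability law with the disorder. Call a cell *good* if it is clean and $\mathcal N_\nu\le\delta_1^2$, and *bad* otherwise. At a good cell, $Y_\nu^2\ge\bar n^2-\delta_1$, and all neighbouring $Y_{\nu'}$ have the same sign as $Y_\nu$. Hence

$$
Y_\nu Y_{\nu'}\ge\bar n^2-\delta_1\tag{21}
$$

whenever $\nu$ and $\nu'$ are joined by a path of good cells.

Fix the disorder and a set $\mathcal A$ of clean cells at mutual distance at least $8$. By Lemma 9 and Markov's inequality, all its cells are bad with probability at most $\exp(-\gamma\delta_1^2|\mathcal A|)$.

Any set of $N$ cells contains at least $N/15^d$ cells at mutual distance at least $8$, and these are clean independently. By Lemma 1, all $N$ cells are therefore bad with probability at most

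$$
p_*^{N/15^d},\qquad p_*=e^{-\gamma\delta_1^2}+o(1).
$$

We can make $p_*$ as small as we wish by taking $\gamma$ large and then decreasing $\sigma_0$.

Regard the torus of cells as a box, ignoring the edges that wrap around. Suppose that no good path joins $\nu$ to $\nu'$. Then some set of bad cells, connected when diagonal steps are allowed, meets every path between them [23].

If this set has $N$ cells, it comes within distance $N$ of $\nu$ or $\nu'$. Otherwise its bounding box would contain neither cell and would span the lattice in no direction, so it could not separate them. There are at most $C^N$ such sets.

The probability that (21) fails is thus at most $\sum_{N\ge1}C^Np_*^{N/15^d}$. For small $p_*$ this is below $\delta/4$. Since $|Y_\nu|\le1$, we obtain $[\langle Y_\nu Y_{\nu'}\rangle]\ge\bar n^2-\delta$ for all $\nu,\nu'$. Averaging over $\nu$ and $\nu'$ proves the first inequality.

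For the second, $X_\Lambda^2$ is at most the average of the $X_\nu^2$, and likewise for the other two terms. Clean cells contribute at most $\eta_*$ by Lemma 8. The remaining cells contribute $o(1)$ by Lemma 1. ∎

## 6. Conclusion

We have proved that a weak random Raman coupling orders the pseudo-spin of the hard-core bosonic t-J model perpendicular to the random field. The result holds in every dimension $d\ge2$, in the presence of holes, and from $T=0$ up to $T\asymp w^{2/(d+2)}/\log(1/w)$. It establishes, in the parameter region (2), (3), (16), the pseudo-spin order that Kuno, Mori and Ichinose found numerically in a phase-only approximation.

The proof compares an arbitrary state with one that is ordered inside a cube. The negative off-diagonal entries of $H$ allow both the sign of $S^y$ and the superfluid phase to be removed from the boundary data without raising the free energy. This is why the continuous degeneracy caused by the holes does not obstruct the contour argument.

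Three questions are not settled here. The first is RFIO at anisotropy of order one, including $J_z=0$. The second is whether long-range Bose condensation coexists with the order. The third is the true transition temperature, for which Theorem 1 gives only a lower bound.
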